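\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\dual}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp Error Estimates for Penalty Discretizations]{Sharp Error Estimates
and an Optimal Order Correction for Penalty Discretizations of a Linearized
Canham--Helfrich Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the soft curve and soft bulk discretizations of a linearized membrane
with embedded particles. Both use Bogner--Fox--Schmit elements on a grid that
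ignores the particles. Gr\"aser and Kies proved convergence of order
$h^{1/2-\delta}$ in $H^2$, in the bulk case under an assumption on how the
particles cut the grid. We prove order $h^{1/2}$ in $H^2$ and order $h$ in $H^1$
and $L^2$, for arbitrary cuts and wide ranges of penalty parameters, and we give
matching lower bounds. We then overcome these bounds by changing only the
right-hand side: $O(|\log h|)$ solves with the soft curve matrix yield the
optimal orders $h^2$ in $H^2$ and $h^4$ in $L^2$ on the membrane domain. This
needs no additional regularity, no stabilization, and no area integrals over cut
cells.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On scales well above its thickness, a lipid membrane is commonly modeled as a
surface of least Canham--Helfrich energy. For the graph of a function $u$ with
small gradient over $\Omega\subset\R^2$, this energy reduces to
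\[
  \cJ(u)=\frac12\int_\Omega \kappa(\Delta u)^2+\sigma|\nabla u|^2\,\mathrm dx,
  \qquad \kappa>0,\quad\sigma\ge0.
\]
An embedded particle prescribes the height profile and the slope of $u$ along
its contour, see \cite{EGHKW}. Since particles drift and turn within the
membrane, one would like to use one fixed grid for all their positions.

Gr\"aser and Kies \cite{GK} analyzed two such methods with
Bogner--Fox--Schmit elements. The \emph{soft curve} method penalizes the defects
of height and slope on the contours, with parameters
$\eps_i=c_ih^{\lambda_i}$. The \emph{soft bulk} method penalizes an $H^s$-defect
inside the particles, with parameter $\eps=ch^\lambda$. Their main results
\cite[Theorems 5.2 and 5.4]{GK} give the $H^2$-error $O(h^{1/2-\delta})$ for
$\lambda_1\in[1-2\delta,3-2\delta]$, $\lambda_2=1-2\delta$, and for
$s\le\frac32+\delta$, $\lambda=4-2s$, respectively. The second result assumes an
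inverse estimate on the particles which degenerates for small cuts. Rates in
$H^1$ and $L^2$ were observed numerically and left open.

Our first aim is to determine the exact orders of these two methods. Without
any condition on the cuts we obtain the $H^2$-error $O(h^{1/2})$ for
$\lambda_1\in[\frac34,6]$, $\lambda_2\in[\frac12,4]$, and for every $s\in[0,2]$
with a whole interval of exponents $\lambda$. We also prove the rate $O(h)$ in
$H^1$ and $L^2$, and we show that both orders are attained, even if the error is
measured only outside the particles. Our second aim is to raise the orders from
$\frac12$ to $2$ in $H^2$ and from $1$ to $4$ in $L^2$, under the hypotheses of
\cite{GK} and with the same finite element space and the same matrix.

For second order equations, boundary penalties were analyzed in \cite{Bab,BE},
and volume penalties on unfitted grids in \cite{Maury,SZ}. For fourth order
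equations, optimal orders on unfitted grids are known for Nitsche methods
\cite{BHL1,BHL2,LL}. These integrate over the physical part of each cut cell,
and they either add stabilization terms or modify the space. Our correction
reaches the same orders with none of these devices. For second order problems,
integration over cut cells is avoided by different means in \cite{Loz}. The idea
of smoothing a fictitious domain solution by an artificial load in the obstacle
is known from \cite{Mommer,FGM}. Closest to our construction is the work of
Casella and Regazzoni \cite{CR} on the Poisson equation. There the load is
generated from a boundary multiplier, and convergence is proved under an assumed
discrete inf-sup condition. We need no such hypothesis, because we prove that our
iteration contracts.

Section~\ref{sec:notation} fixes the setting, and Section~\ref{sec:abstract}
provides upper and lower error bounds in Hilbert spaces. In
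Section~\ref{sec:regularity} we show that the soft curve problem is piecewise
regular, uniformly in the penalty parameters. Section~\ref{sec:errors} contains
the sharp estimates for the two methods, and Section~\ref{sec:correction} the
optimal order correction. Three technical proofs are collected in the appendix.

\section{Notation and Penalty Formulations}\label{sec:notation}

Let $\Omega$ be an open rectangle with sides parallel to the axes. Let
$B_1,\dots,B_N\subset\Omega$ be pairwise disjoint closures of connected open
sets with $C^\infty$-boundary. We put $B=\bigcup_iB_i$,
$\Omega_B=\Omega\setminus B$ and $\Gamma=\partial B$. The unit normal $\nu$ on
$\Gamma$ points into $B$, and $[w]=w|_{\Omega_B}-w|_B$ is the jump across
$\Gamma$. With $(\cdot,\cdot)$ denoting $L^2$-products, the form
\[
  a(w,v)=\kappa(\Delta w,\Delta v)+\sigma(\nabla w,\nabla v)
\]
is coercive on $V=H^2_0(\Omega)$. The operator $L=\kappa\Delta^2-\sigma\Delta$
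is always applied separately on $\Omega_B$ and $B$. For $m\ge2$ let $W_m$ be the
space of $v\in V$ for which
$\norm v_{W_m}=\norm v_{H^m(\Omega_B)}+\norm v_{H^m(B)}$ is finite.

Near $\Gamma$ we use the coordinates $x=\gamma(\tau)+t\nu(\tau)$, $|t|\le t_0$,
where $\tau$ is arc length on each component of $\Gamma$ and $t_0$ is small. We
fix $\chi\in C_c^\infty(-t_0,t_0)$ with $\chi=1$ near zero. The sines and
cosines on the components form an orthonormal basis $(\Psi_l)$ of $L^2(\Gamma)$
with $(1-\partial_\tau^2)\Psi_l=\omega_l^2\Psi_l$ and $\omega_l\ge1$. We equip
$H^\alpha(\Gamma)$ with the norm
$\norm q_\alpha^2=\sum_l\omega_l^{2\alpha}(q,\Psi_l)^2$.

The average height of each particle is free. Accordingly, let $P$ subtract from
a function on $\Gamma$ its mean on each $\partial B_i$, and set
\begin{gather*}
  Tv=(T_1v,T_2v)=(P(v|_\Gamma),\partial_\nu v),\\
  Y_m=PH^{m-\frac12}(\Gamma)\times H^{m-\frac32}(\Gamma),\qquad
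  Z_m=PH^{m-\frac72}(\Gamma)\times H^{m-\frac52}(\Gamma).
\end{gather*}
The map $T\colon V\to Y_2$ is bounded and onto \cite{LM}, and $Z_2$ is the dual
of $Y_2$ under the $L^2(\Gamma)^2$-pairing $\dual{\cdot,\cdot}$. As in
\cite{GK}, the height profile and slope are given by $f=(f_1,f_2)\in Y_4$.

\begin{problem}[Hard curve]\label{prob:hard}
Minimize $\cJ(u)$ among all $u\in V$ with $Tu=f$.
\end{problem}

Throughout, $u$ is the solution of this problem. The membrane is described by
$u|_{\Omega_B}$. We pose the penalty problems in a closed subspace $X\subset V$.

\begin{problem}[Soft curve]\label{prob:curve}
Given $\eps_1,\eps_2\in(0,1]$, find $u_\eps^X\in X$ with
\[
  a(u_\eps^X,v)+\sum_{i=1}^2\frac1{\eps_i}(T_iu^X_\eps-f_i,T_iv)=0
  \qquad\forall v\in X.
\]
\end{problem}

Fix $s\in[0,2]$, and let $P_Bv$ be $v|_B$ minus its $H^s(B)$-orthogonal
projection onto the functions that are constant on each $B_i$. The function
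$P_Bu$ is determined by $f$ and the shapes of the particles, and is regarded as
given.

\begin{problem}[Soft bulk]\label{prob:bulk}
Given $\eps\in(0,1]$, find $u_\eps^X\in X$ with
\[
  a(u_\eps^X,v)+\frac1\eps(P_Bu^X_\eps-P_Bu,P_Bv)_{H^s(B)}=0
  \qquad\forall v\in X.
\]
\end{problem}

Constants hidden in $\lesssim$ may depend on $\Omega$, $B$, $\kappa$, $\sigma$,
fixed exponents, and the quasi-uniformity of the grids. They do not depend on the
data, the penalty parameters, the mesh size, or the way $\Gamma$ cuts the grid.

\section{Two-Sided Estimates for Penalty Problems on Hilbert Spaces}
\label{sec:abstract}

In this section $V$ may be any Hilbert space with scalar product $a$. Let the
$b_i$ be finitely many bounded, symmetric, positive semi-definite forms, and let
$a_\eps=a+\sum_i\eps_i^{-1}b_i$, with norm $\norm\cdot_{a_\eps}$. For $w\in V$
and $\ell\in V'$ define $w^X\in X$ by
\begin{equation}\label{eq:abstract}
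  a(w^X,v)+\sum_i\frac1{\eps_i}b_i(w^X-w,v)=\ell(v)\qquad\forall v\in X.
\end{equation}
Problems~\ref{prob:curve} and~\ref{prob:bulk} have this form with $w=u$ and
$\ell=0$. We write
\[
  e=w-w^X,\quad r=a(w,\cdot)-\ell,\quad
  \norm r_*=\sup_{0\ne v\in V}\frac{r(v)}{\norm v_{a_\eps}},\quad
  d(z)=\inf_{v\in X}\norm{z-v}_{a_\eps}.
\]
Then \eqref{eq:abstract} is equivalent to
\begin{equation}\label{eq:error}
  a_\eps(e,v)=r(v)\qquad\forall v\in X.
\end{equation}
The first bound below is a variant of \cite[Theorem 3.3]{GK}. The second one is
the basis of our Aubin--Nitsche arguments.

\begin{theorem}\label{thm:abstract}
Let $E=d(w)+\norm r_*$. Then
\[
  \norm e_{a_\eps}\le E,\qquad
  |a_\eps(e,z)-r(z)|\le2E\,d(z)\quad\forall z\in V.
\]
\end{theorem}

\begin{proof}
Let $\Pi$ be the $a_\eps$-orthogonal projection onto $X$. Testing
\eqref{eq:error} with $\Pi e$ gives $\norm{\Pi e}_{a_\eps}\le\norm r_*$, while
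$e-\Pi e=w-\Pi w$ has norm $d(w)$. The functional $a_\eps(e,\cdot)-r$ therefore
has norm at most $2E$, and it vanishes on $X$.
\end{proof}

The next result converts a lower bound for the energy error into lower bounds
for two functionals of the error.

\begin{proposition}\label{prop:lower}
Let $\ell=0$ and $w=g+w_0$, where $r(w_0)=0$ and $b_i(w_0,\cdot)=0$ for all $i$.
Suppose that some $\xi\in g+X$ satisfies
$\norm\xi_{a_\eps}+\norm r_*\le\frac14\norm e_{a_\eps}$. Then
\[
  a(e,w_0)\ge\tfrac12\norm e_{a_\eps}^2,\qquad
  -a(e,g)\ge\tfrac14\norm e_{a_\eps}^2.
\]
\end{proposition}

\begin{proof}
Testing \eqref{eq:error} with $e-\xi-w_0\in X$ yields
\[
  a(e,w_0)=\norm e_{a_\eps}^2-a_\eps(e,\xi)-r(e)+r(\xi)
  \ge\bigl(1-\tfrac14-\tfrac1{16}\bigr)\norm e_{a_\eps}^2.
\]
The second claim follows from $-a(e,g)=a(e,w_0)-r(e)$.
\end{proof}

\section{Regularity of the Hard and Soft Curve Problems}\label{sec:regularity}

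For $(\psi,F)\in Y_2\times V'$ there is a unique pair $(w,\mu)\in V\times Z_2$
with
\begin{equation}\label{eq:hard}
  Tw=\psi,\qquad a(w,v)=F(v)+\dual{\mu,Tv}\quad\forall v\in V,
\end{equation}
because $a$ is coercive and $T$ is onto. We call $w$ the \emph{hard solution}
with data $(\psi,F)$, and $\mu$ its \emph{multiplier}. Thus $u$ has the data
$(f,0)$. For $w\in W_4$ put
\[
  \Lambda w=(\Lambda_1w,\Lambda_2w)=\kappa(-[\partial_\nu\Delta w],[\Delta w]),
  \qquad
  \norm{\Lambda_1w}_{1/2}+\norm{\Lambda_2w}_{3/2}\lesssim\norm w_{W_4}.
\]
Green's formula on $\Omega_B$ and on $B$ gives
\begin{equation}\label{eq:green}
  a(w,v)=(Lw,v)+\dual{\Lambda w,(v|_\Gamma,\partial_\nu v)}
  \qquad\forall v\in V.
\end{equation}
On the subspace $W=\{w\in W_4\mid\Lambda w\in Z_4\}$ the last term equals
$\dual{\Lambda w,Tv}$.

\begin{lemma}\label{lem:hard}
Let $m\in[2,4]$, and let $F=0$ if $m$ is not an integer. The solution of
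\eqref{eq:hard} satisfies
\[
  \norm w_{W_m}+\norm\mu_{Z_m}\lesssim\norm\psi_{Y_m}+\norm F_{H^{m-4}(\Omega)}.
\]
For $m=4$ we have $w\in W$, $Lw=F$ and $\mu=\Lambda w$.
\end{lemma}

\begin{proof}
The case $m=2$ is the stability of \eqref{eq:hard}. For $m=4$ we argue as in
\cite[Lemma 4.2]{GK}. On $\Omega_B$ and on $B$ we have
$\kappa\Delta^2w=F+\sigma\Delta w\in L^2$. The Dirichlet data on $\Gamma$ are
$\psi$, up to constant heights bounded by $\norm w_{H^2}$. The biharmonic
Dirichlet problem with load in $L^2$ has an $H^4$-estimate near smooth
boundaries with data in $H^{7/2}\times H^{5/2}$ \cite{LM}, and near clamped
corners with angle at most $126^\circ$ \cite{BR}. This bounds $\norm w_{W_4}$,
and \eqref{eq:green} identifies $\mu$. The other cases follow by interpolation.
\end{proof}

We next show that curve penalties do not spoil this regularity, whatever their
size. The proof is Nirenberg's method of tangential translations, with
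translations that leave both penalty terms invariant.

\begin{lemma}\label{lem:soft}
Let $a_\eps$ be the soft curve form, $m\in\{3,4\}$ and $\mu\in Z_m$. If $y\in V$
satisfies $a_\eps(y,v)=\dual{\mu,Tv}$ for all $v\in V$, then
\[
  \norm y_{W_m}+\norm{Ty}_{Y_m}
  +\norm{(\eps_1^{-1}T_1y,\eps_2^{-1}T_2y)}_{Z_m}\lesssim\norm\mu_{Z_m}.
\]
\end{lemma}

\begin{proof}
Extend $\Phi_\delta(\tau,t)=(\tau+\delta\chi(t),t)$ by the identity to a
diffeomorphism of $\Omega$. Then $T(v\circ\Phi_\delta)=(Tv)(\cdot+\delta)$. Hence
$y^\delta=y\circ\Phi_\delta$ solves
\[
  a^\delta(y^\delta,v)+\sum_{i=1}^2\frac1{\eps_i}(T_iy^\delta,T_iv)
  =\dual{\mu(\cdot+\delta),Tv}\qquad\forall v\in V,
\]
where $a^\delta(w,v)=a(w\circ\Phi_{-\delta},v\circ\Phi_{-\delta})$. After a change
of variables, $a^\delta$ is an integral of products of derivatives of order at
most two, with coefficients that are smooth in $(x,\delta)$. It therefore depends
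smoothly on $\delta$ in operator norm. The right-hand side is of class $C^{m-2}$
in $\delta$ with values in $V'$. Consequently $\delta\mapsto y^\delta\in V$ is of
class $C^{m-2}$, and the derivatives at $\delta=0$ satisfy
\[
  a_\eps(y^{(j)},v)=\dual{\partial_\tau^j\mu,Tv}
  -\sum_{i<j}\binom ji a^{(j-i)}(y^{(i)},v),\qquad 0\le j\le m-2.
\]
Since $a_\eps\ge a$, induction gives $\norm{y^{(j)}}_a\lesssim\norm\mu_{Z_m}$.
From $Ty^{(j)}=\partial_\tau^jTy$ we conclude
$\norm{Ty}_{Y_m}\lesssim\norm\mu_{Z_m}$. Finally, $y$ is the hard solution with
data $(Ty,0)$ and multiplier $\mu-(\eps_i^{-1}T_iy)_i$, so Lemma~\ref{lem:hard}
bounds the other two terms.
\end{proof}

\section{Sharp Discretization Errors}\label{sec:errors}

Consider quasi-uniform rectangular grids on $\Omega$ with maximal cell diameter
$h$, which we take small compared with $t_0$. The Bogner--Fox--Schmit space
$S_h\subset V$ consists of the piecewise bicubic $C^1$-functions in $V$. Its
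degrees of freedom are $v,\partial_1v,\partial_2v,\partial_1\partial_2v$ at the
interior nodes. From now on $X=S_h$, and we write $u_\eps^h$ for $u_\eps^X$.

Let $I_h\colon V\to S_h$ be the operator of Cl\'ement type \cite{Cle} that takes
the degrees of freedom at an interior node from the $L^2$-projection onto
bicubics on one adjacent cell. The Bramble--Hilbert lemma and interpolation give
\begin{equation}\label{eq:interp}
  \norm{g-I_hg}_{H^\alpha(\Omega)}\lesssim h^{m-\alpha}\norm g_{H^m(\Omega)}
\end{equation}
for $g\in V\cap H^m(\Omega)$, $m\in\{3,4\}$ and $\alpha\in[0,2]$. At a boundary
node one uses that the four nodal values of a bicubic are determined by its value
and normal derivative on a boundary edge.

The key to large penalties is an approximation that vanishes on all cells
meeting $B$. This idea is used for second order problems in \cite{Maury}. We also
need to know how its error depends on the jumps.

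\begin{lemma}\label{lem:layer}
Let $m\in\{3,4\}$ and let $w_0\in W_m$ vanish on $B$. There is $v_0\in S_h$
vanishing on $B$ with $\norm{w_0-v_0}_a\lesssim h^{1/2}\norm{w_0}_{W_m}$. If
$m=4$, it also satisfies
\[
  \norm{w_0-v_0}_a\lesssim h^{3/2}\norm{\Lambda_1w_0}_0
  +h^{1/2}\norm{\Lambda_2w_0}_0+h^2\norm{w_0}_{W_4}.
\]
\end{lemma}

\begin{proof}
The argument is given in Section~\ref{sec:appendix}.
\end{proof}

Let $\cE$ be Stein's extension operator \cite{Stein}, multiplied by a fixed
cutoff function with compact support in $\Omega$. It is bounded from $H^j(B)$ to
$H^j(\Omega)$ for $j=0,\dots,4$. We split $w\in W_m$ as
\begin{equation}\label{eq:split}
  w=g+w_0,\qquad g=\cE(w|_B),\qquad \xi=g-I_hg.
\end{equation}
No penalty term sees $w_0-v_0$. Approximating $w$ by $I_hg+v_0$ therefore gives
\begin{equation}\label{eq:dist}
  d(w)\le\norm\xi_{a_\eps}+\norm{w_0-v_0}_a.
\end{equation}
By \eqref{eq:interp} and the trace inequality
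$\norm{q|_\Gamma}_0^2\lesssim\norm q_{L^2(\Omega)}\norm q_{H^1(\Omega)}$,
\begin{equation}\label{eq:xi}
  \norm\xi_{a_\eps}\lesssim\norm w_{W_m}
  \begin{cases}
    h^{m-2}+h^{m-\frac12}\eps_1^{-\frac12}+h^{m-\frac32}\eps_2^{-\frac12}
      &\text{(soft curve)},\\
    h^{m-2}+h^{m-s}\eps^{-\frac12}&\text{(soft bulk)}.
  \end{cases}
\end{equation}

\begin{theorem}\label{thm:curve}
Let $u_\eps^h$ solve the soft curve problem, and put
$\rho_m=h^{1/2}+h^{m-1/2}\eps_1^{-1/2}+h^{m-3/2}\eps_2^{-1/2}$. Then
\begin{align*}
  \norm{u-u_\eps^h}_{H^2(\Omega)}
    &\lesssim(\eps_1^{2/3}+\eps_2+\rho_4)\norm f_{Y_4},\\
  \norm{u-u_\eps^h}_{H^{4-m}(\Omega)}
    &\lesssim(\eps_1+\eps_2+\rho_4\rho_m)\norm f_{Y_4},\qquad m=3,4.
\end{align*}
For $\eps_i=c_ih^{\lambda_i}$ the error is thus
\[
\begin{array}{lll}
  O(h^{1/2})\text{ in }H^2 &\text{if }\lambda_1\in[\frac34,6],
     &\lambda_2\in[\frac12,4],\\[2pt]
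  O(h)\text{ in }H^1 &\text{if }\lambda_1\in[1,4],&\lambda_2\in[1,2],\\[2pt]
  O(h)\text{ in }L^2 &\text{if }\lambda_1\in[1,6],&\lambda_2\in[1,4].
\end{array}
\]
\end{theorem}

\begin{proof}
Assume $\norm f_{Y_4}=1$. By Lemma~\ref{lem:layer}, \eqref{eq:dist} and
\eqref{eq:xi} we have $d(w)\lesssim\rho_m\norm w_{W_m}$. Let $u_\eps$ solve
Problem~\ref{prob:curve} in $V$. Then $y=u-u_\eps$ satisfies
$a_\eps(y,v)=\dual{\Lambda u,Tv}$ on $V$, and Lemmas~\ref{lem:hard}
and~\ref{lem:soft} show
\[
  \norm{u_\eps}_{W_4}+\norm{T_1y}_{7/2}\lesssim1,\qquad
  \norm{T_1y}_{1/2}\lesssim\eps_1,\qquad\norm{T_2y}_{3/2}\lesssim\eps_2.
\]
Interpolation gives $\norm{T_1y}_{3/2}\lesssim\eps_1^{2/3}$. As $y$ is a hard
solution without load, $\norm y_a\lesssim\norm{Ty}_{Y_2}\lesssim\eps_1^{2/3}+\eps_2$.
Moreover, $u_\eps^h$ is the $a_\eps$-projection of $u_\eps$ onto $S_h$, so
$\norm{u_\eps-u_\eps^h}_{a_\eps}\lesssim\rho_4$. This proves the first estimate.

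Now let $\norm F_{H^{m-4}(\Omega)}=1$, and let $z$ be the hard solution with data
$(0,F)$ and multiplier $\mu$. Since $Tz=0$, we have $a(y,z)=0$, and so
\[
  |F(y)|=|\dual{\mu,Ty}|
  \lesssim\norm\mu_{Z_3}\bigl(\norm{T_1y}_{1/2}+\norm{T_2y}_0\bigr)
  \lesssim\eps_1+\eps_2.
\]
Define $z_\eps\in V$ by $a_\eps(z_\eps,\cdot)=F$. Then
$a_\eps(z-z_\eps,v)=\dual{\mu,Tv}$, and the same two lemmas give
$\norm{z_\eps}_{W_m}\lesssim1$. By Galerkin orthogonality,
\[
  |F(u_\eps-u_\eps^h)|\le d(z_\eps)\norm{u_\eps-u_\eps^h}_{a_\eps}
  \lesssim\rho_m\rho_4.
\]
It remains to take the supremum over $F$.
\end{proof}

The resulting $H^2$-order is
$\min(\frac12,\frac{2\lambda_1}3,\lambda_2,\frac{7-\lambda_1}2,\frac{5-\lambda_2}2)$.
It exceeds the order in \cite[Theorem 5.2]{GK} for all $\lambda_1,\lambda_2>0$.

For the soft bulk problem we set $\theta=1/(4-2s)$ if $s<\frac32$ and $\theta=1$
if $s>\frac32$. If $s=\frac32$, we fix any $\theta\in(0,1)$. The next lemma
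replaces the inverse estimate assumed in \cite{GK}. It uses the bending energy as
well as the penalty term, and it holds on all of $V$.

\begin{lemma}\label{lem:bulk}
Let $a_\eps$ be the soft bulk form, $w\in W_3$ and $F\in H^{-1}(\Omega)$. If
$r=a(w,\cdot)-F$ vanishes on $\ker P_B$, then
$\norm r_*\lesssim\eps^{\theta/2}(\norm w_{W_3}+\norm F_{H^{-1}(\Omega)})$.
\end{lemma}

\begin{proof}
Every $q\in H^2(B)$ satisfies
\begin{equation}\label{eq:trace}
  \norm q_{H^1(B)}+\norm{\partial_\nu q}_0
  \lesssim\norm q_{H^s(B)}^\theta\norm q_{H^2(B)}^{1-\theta}.
\end{equation}
For $s\ge\frac32$ this is the usual trace theorem, because
$\theta s+2(1-\theta)>\frac32$. For $s<\frac32$ it holds because
$(H^s,H^2)_{1-\theta,1}$ is the Besov space $B^{3/2}_{2,1}$, and the trace is
bounded from $B^{1/2}_{2,1}$ to $L^2(\Gamma)$ \cite{Triebel}.

For $v\in V$ let $q=\cE P_Bv$. Then $v-q\in\ker P_B$, and one integration by
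parts gives
\[
  r(v)=r(q)=\kappa([\Delta w],\partial_\nu q)_{L^2(\Gamma)}
  +(\sigma\nabla w-\kappa\nabla\Delta w,\nabla q)_{L^2(\Omega\setminus\Gamma)}
  -F(q).
\]
We have $\norm q_{H^1(\Omega)}\lesssim\norm q_{H^1(B)}$,
$\norm q_{H^s(B)}\le\eps^{1/2}\norm v_{a_\eps}$ and
$\norm q_{H^2(B)}\lesssim\norm v_{a_\eps}$. The claim follows from
\eqref{eq:trace}.
\end{proof}

\begin{theorem}\label{thm:bulk}
Let $u_\eps^h$ solve the soft bulk problem, and put
$\rho=h^{1/2}+\eps^{\theta/2}$. Then
\begin{align*}
  \norm{u-u_\eps^h}_{H^2(\Omega)}
    &\lesssim(\rho+h^{4-s}\eps^{-1/2})\norm f_{Y_4},\\
  \norm{u-u_\eps^h}_{H^1(\Omega)}
    &\lesssim\rho\,(\rho+h^{4-s}\eps^{-1/2})\norm f_{Y_4}.
\end{align*}
For $\eps=ch^\lambda$ with $\lambda\in[1/\theta,7-2s]$ the error is thus
$O(h^{1/2})$ in $H^2$ and $O(h)$ in $H^1$ and $L^2$.
\end{theorem}

\begin{proof}
The functional $r=a(u,\cdot)$ vanishes on $\ker T\supset\ker P_B$.
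Lemmas~\ref{lem:layer} and~\ref{lem:bulk}, \eqref{eq:dist} and \eqref{eq:xi} give
$E=d(u)+\norm r_*\lesssim(\rho+h^{4-s}\eps^{-1/2})\norm f_{Y_4}$. The first
estimate follows from Theorem~\ref{thm:abstract}.

For $F\in V'$ let $z\in\ker P_B$ be such that $r_z=a(z,\cdot)-F$ vanishes on
$\ker P_B$. Then $z$ is constant on each $B_i$, and $Lz=F$ in $\Omega_B$. As in
Lemma~\ref{lem:hard}, the map $F\mapsto z$ is bounded from $H^{m-4}(\Omega)$ to
$W_m$ for $m=2,4$, and hence for $m=3$. Let $\norm F_{H^{-1}(\Omega)}=1$. When
splitting $z$ as in \eqref{eq:split}, we take for $g$ a linear combination of
fixed cutoff functions that are constant near each $B_i$. Then $\xi=0$ on $B$,
and \eqref{eq:dist} gives $d(z)\lesssim h^{1/2}$. Lemma~\ref{lem:bulk} gives
$\norm{r_z}_*\lesssim\eps^{\theta/2}$. Since $P_Bz=0$ and $r(z)=0$,
Theorem~\ref{thm:abstract} shows for $e=u-u_\eps^h$ that
\[
  |F(e)|=|a_\eps(e,z)-r(z)-r_z(e)|\le2E\,d(z)+E\norm{r_z}_*\lesssim\rho E.
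  \qedhere
\]
\end{proof}

We turn to lower bounds. On either side of $\Gamma$ the function $\Delta u$ is in
$H^2$, and hence continuous up to $\Gamma$. We call $u$ \emph{nondegenerate} if
$[\Delta u]\ne0$ at some point of $\Gamma$ where the tangent is not parallel to
an axis. If $\Gamma$ contains no axis-parallel segment, this only means
$[\Delta u]\not\equiv0$. Constants in the lower bounds may depend on $u$.

\begin{lemma}\label{lem:best}
If $u$ is nondegenerate, then $\inf_{v\in S_h}\norm{u-v}_a\gtrsim h^{1/2}$ for
all sufficiently small $h$.
\end{lemma}

\begin{proof}
The argument is given in Section~\ref{sec:appendix}.
\end{proof}

No choice of penalty parameters can therefore improve the order $\frac12$ in
$H^2(\Omega)$. The next theorem shows that the loss also affects the membrane
itself, and that it persists in $L^2$.

\begin{theorem}\label{thm:lower}
Let $u$ be nondegenerate. Let $u_\eps^h$ solve the soft curve problem with
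$\eps_i=c_ih^{\lambda_i}$, $\lambda_1\in[1,6)$, $\lambda_2\in[1,4)$, or the soft
bulk problem with $\eps=ch^\lambda$, $\lambda\in[1/\theta,7-2s)$. If an exponent
is the left endpoint of its interval, assume that the corresponding constant is
sufficiently small. Then, for all sufficiently small $h$,
\[
  \norm{u-u_\eps^h}_{H^2(\Omega_B)}\gtrsim h^{1/2},\qquad
  \norm{u-u_\eps^h}_{L^2(\Omega_B)}\gtrsim h.
\]
\end{theorem}

\begin{proof}
Split $u=g+w_0$ as in \eqref{eq:split}, and let $e=u-u_\eps^h$. By
\eqref{eq:xi}, $\norm\xi_{a_\eps}=o(h^{1/2})$. In the curve case
$r=\dual{\Lambda u,T\cdot}$ satisfies
$\norm r_*\lesssim\eps_1^{1/2}+\eps_2^{1/2}$, and in the bulk case
$\norm r_*\lesssim\eps^{\theta/2}$. Lemma~\ref{lem:best} gives
$\norm e_{a_\eps}\gtrsim h^{1/2}$ with a constant independent of $\eps$. Hence
Proposition~\ref{prop:lower} applies and yields $a(e,w_0)\gtrsim h$ and
$-a(e,g)\gtrsim h$.

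For $v_0$ from Lemma~\ref{lem:layer}, \eqref{eq:error} gives $a(e,v_0)=0$. Since
both $w_0-v_0$ and $Lg$ vanish on $B$, we obtain
\begin{align*}
  h&\lesssim a(e,w_0-v_0)\lesssim h^{1/2}\norm e_{H^2(\Omega_B)},\\
  h&\lesssim-a(e,g)=-(e,Lg)\lesssim\norm e_{L^2(\Omega_B)}.\qedhere
\end{align*}
\end{proof}

Theorems~\ref{thm:curve} and~\ref{thm:bulk} cover all exponents used in the
experiments of \cite{GK} and prove the rate $O(h)$ seen there. For one example,
with elliptic particles, $f_1=0$ and $f_2\ne0$, higher soft bulk rates were
reported. That example is nondegenerate, because
$0<a(u,u)=(\Lambda_2u,f_2)$. The higher rates thus cannot persist as $h\to0$ if
$c$ is small enough. We have not determined whether the value $c=10^{-3}$ used
there lies below this threshold.

\section{Optimal Order by Correction of the Right-Hand Side}\label{sec:correction}

The loss of accuracy is caused by the jumps $\Lambda u$. They can be removed by
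changing $u$ inside $B$, where it has no physical meaning. We compute such a
change from the penalty force.

In this section $a_\eps$ is the soft curve form with
\[
  \eps_1=c_1h^3,\qquad\eps_2=c_2h,
\]
where $c_1,c_2>0$ are arbitrary. As is usual for fictitious domain multipliers
\cite{GG}, we use a coarser scale on $\Gamma$, namely $\eta=Mh\le1$ with $M\ge1$.
Hidden constants may now depend on $c_1$ and $c_2$, but not on $M$.

Let $Q$ be the $L^2(\Gamma)$-projection onto the span of the $\Psi_l$ with
$\omega_l\le1/\eta$, applied componentwise to pairs. It commutes with $P$. On the
finite-dimensional space $\cT=QZ_4$ the norms
\[
  |\zeta|_\eta^2=\eta^2\norm{\zeta_1}_0^2+\norm{\zeta_2}_0^2,\qquad
  |\psi|_{1/\eta}^2=\eta^{-2}\norm{\psi_1}_0^2+\norm{\psi_2}_0^2
\]
are dual to each other. For $\zeta\in\cT$ we define
\[
  R\zeta=\frac1\kappa\sum_l\chi(\omega_lt)
  \Bigl[(\zeta_2,\Psi_l)\Bigl(\frac{t^2}2-K(\tau)\frac{t^3}6\Bigr)
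  -(\zeta_1,\Psi_l)\frac{t^3}6\Bigr]\Psi_l(\tau)
\]
in the strip $\Sigma=\{0\le t\le t_0\}\subset B$, and $R\zeta=0$ elsewhere. Here
$K=(\Delta t)|_\Gamma$ is the signed curvature.

\begin{lemma}\label{lem:lift}
For $\zeta\in\cT$ we have $R\zeta\in W$, $TR\zeta=0$, $\Lambda R\zeta=-\zeta$ and
$\norm{R\zeta}_{W_4}\lesssim\norm\zeta_{Z_4}$.
\end{lemma}

\begin{proof}
The argument is given in Section~\ref{sec:appendix}.
\end{proof}

We apply the load $LR\zeta$ through an interpolant on a grid attached to the
particle, a device also used in \cite{CR}. Let $\pi$ be bicubic Lagrange
interpolation in $(\tau,t)$ on a quasi-uniform rectangular grid of $\Sigma$ with
mesh size comparable to $h$. Put
\[
  \ell_\zeta(v)=(LR\zeta,\pi v)_{L^2(\Sigma)},\qquad
  k_\zeta(v)=(LR\zeta,v)-\ell_\zeta(v).
\]
The standard interpolation estimate gives
\begin{equation}\label{eq:quad}
  |k_\zeta(v)|\lesssim h^m\norm{LR\zeta}_{L^2(B)}\norm v_{H^m(B)},\qquad m=2,4.
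\end{equation}

\begin{problem}[Corrected soft curve]\label{prob:corr}
Let $\mu^0=\phi^0=0$. For $n=0,1,\dots$ find $u^n\in S_h$ with
\begin{equation}\label{eq:solve}
  a(u^n,v)+\sum_{i=1}^2\frac1{\eps_i}(T_iu^n-f_i-\phi_i^n,T_iv)=\ell_{\mu^n}(v)
  \qquad\forall v\in S_h.
\end{equation}
Put $p_i^n=\eps_i^{-1}(f_i+\phi_i^n-T_iu^n)$, and define
$\mu^{n+1},\phi^{n+1}\in\cT$ by
\begin{align}
  \mu^{n+1}&=\mu^n+Qp^n,\label{eq:mu}\\
  \dual{\zeta,\phi^{n+1}}
  &=a(R\mu^n,R\zeta)-\ell_\zeta(u^n)+\dual{\zeta,Tu^n}
  \qquad\forall\zeta\in\cT.\label{eq:phi}
\end{align}
\end{problem}

The function $u^0$ is the soft curve solution, and all steps use its matrix.
Update \eqref{eq:mu} is a filtered form of the classical augmented Lagrangian
update. The shift $\phi^n$ of the data serves to obtain the optimal order in
$L^2$, and \eqref{eq:phi} gives its Fourier coefficients explicitly. The numbers
$a(R\mu,R\zeta)$ do not involve the background grid, and $\ell_\zeta(v)$ is a
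weighted sum of point values of $v$. Thus no area integral over a cut cell
occurs. We assume that the integrals which do occur are evaluated exactly.

\begin{theorem}\label{thm:corr}
There is $M_0$, independent of $h$, $f$ and the position of the grid, such that
for every $M\ge M_0$ and all $n\ge0$
\begin{align*}
  \norm{u-(u^n-R\mu^n)}_{H^2(\Omega)}
    &\le C_M\,(h^2+2^{-n}h^{1/2})\norm f_{Y_4},\\
  \norm{u-(u^n-R\mu^n)}_{L^2(\Omega)}
    &\le C_M\,(h^4+2^{-n}h)\norm f_{Y_4}.
\end{align*}
The constant $C_M$ is independent of $n$, $h$, $f$ and the position of the grid.
In particular, for $n\ge3\log_2(1/h)$,
\[
  \norm{u-u^n}_{H^j(\Omega_B)}\le C_M\,h^{4-j}\norm f_{Y_4},\qquad j=0,1,2.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: A norm that controls the discretization error.} For $z\in W$ let
\[
  D(z)=h^{1/2}|\Lambda z|_\eta+h^2\norm z_{W_4}.
\]
In the splitting \eqref{eq:split} we have $\Lambda g=0$. Hence
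Lemma~\ref{lem:layer}, \eqref{eq:dist}, \eqref{eq:xi} and $h\le\eta$ imply the
first of the bounds
\begin{equation}\label{eq:D}
  d(z)\lesssim D(z),\qquad
  |\dual{\Lambda z,Tv}|\lesssim D(z)\norm v_{a_\eps}\quad\forall v\in V.
\end{equation}
The second one is the Cauchy--Schwarz inequality. The definition of $Q$ gives,
for $\zeta,\psi\in\cT$, $\mu\in Z_4$ and $m\ge2$,
\[
  \norm\zeta_{Z_4}\lesssim\eta^{-\frac32}|\zeta|_\eta,\qquad
  \norm\psi_{Y_m}\lesssim\eta^{\frac32-m}|\psi|_{1/\eta},\qquad
  |\mu-Q\mu|_\eta\lesssim\eta^{\frac32}\norm\mu_{Z_4}.
\]
With Lemma~\ref{lem:lift} we deduce, for $\zeta\in\cT$ and $z\in W$,
\begin{equation}\label{eq:DR}
  D(R\zeta)\lesssim h^{1/2}|\zeta|_\eta,\qquad
  D(z+RQ\Lambda z)\lesssim h^{1/2}\eta^{3/2}\norm z_{W_4}.
\end{equation}
For $\psi\in\cT$ let $z_\psi$ be the hard solution with data $(\psi,0)$. We use
Lemma~\ref{lem:hard} with $m=\frac72$ for $\Lambda_1z_\psi$, with $m=\frac52$ for
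$\Lambda_2z_\psi$, and with $m=2,4$ for $z_\psi$ itself. This yields
\begin{equation}\label{eq:Dz}
  D(z_\psi)\lesssim M^{-1/2}\eta^{-1/2}|\psi|_{1/\eta},\qquad
  \norm{z_\psi}_a\lesssim\eta^{-1/2}|\psi|_{1/\eta}.
\end{equation}

\emph{Step 2: The error of one solve.} Let
\[
  w=u+R\mu^n+z_{\phi^n}\in W,\qquad e=w-u^n.
\]
Then $Tw=f+\phi^n$, $Lw=LR\mu^n$ and $p_i^n=\eps_i^{-1}T_ie$. Equation
\eqref{eq:solve} is \eqref{eq:abstract} with $\ell=\ell_{\mu^n}$, and by
\eqref{eq:green} its residual is $r(v)=\dual{\Lambda w,Tv}+k_{\mu^n}(v)$. By
\eqref{eq:quad} and \eqref{eq:D} we have $d(w)+\norm r_*\lesssim D(w)$ and
$|k_{\mu^n}(z)|\lesssim D(w)D(z)$ for $z\in W$. Theorem~\ref{thm:abstract} thus
gives $\norm e_{a_\eps}\lesssim D(w)$ and
\begin{equation}\label{eq:key1}
  |a(e,z)+\dual{p^n-\Lambda w,Tz}|\lesssim D(w)D(z)\qquad\forall z\in W.
\end{equation}
Inserting $a(z,e)=(Lz,e)+\dual{\Lambda z,Te}$ and using \eqref{eq:D}, we also get
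\begin{equation}\label{eq:key2}
  |(Lz,e)+\dual{p^n-\Lambda w,Tz}|\lesssim D(w)D(z)\qquad\forall z\in W.
\end{equation}
Since $R\zeta\in\ker T$, we have $a(w,R\zeta)=a(R\mu^n,R\zeta)$. By
\eqref{eq:green}, $a(R\zeta,v)=\ell_\zeta(v)+k_\zeta(v)-\dual{\zeta,Tv}$.
Therefore \eqref{eq:phi} can be written as
\begin{equation}\label{eq:phi2}
  \dual{\zeta,\phi^{n+1}}=a(e,R\zeta)+k_\zeta(u^n),\qquad
  |k_\zeta(u^n)|\lesssim h^2\norm\zeta_{Z_4}D(w).
\end{equation}
For the last bound we wrote $u^n=w-e$ and applied \eqref{eq:quad} with $m=4$ to
$w$ and with $m=2$ to $e$.

\emph{Step 3: Contraction.} On $\cT\times\cT$ we use the norm
$\norm{(\mu,\phi)}=h^{1/2}|\mu|_\eta+\eta^{-1/2}|\phi|_{1/\eta}$, and we set
\[
  x_n=\norm{(\mu^n-Q\Lambda u,\phi^n)},\qquad
  \varrho=h^{1/2}\eta^{3/2}\norm f_{Y_4}.
\]
Writing $w=(u+RQ\Lambda u)+R(\mu^n-Q\Lambda u)+z_{\phi^n}$, we find from
\eqref{eq:DR} and \eqref{eq:Dz} that
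\begin{equation}\label{eq:Dw}
  D(w)\lesssim x_n+\varrho.
\end{equation}
Because $\Lambda w=\Lambda u-\mu^n+\Lambda z_{\phi^n}$, update \eqref{eq:mu}
reads
\[
  \mu^{n+1}-Q\Lambda u=Q(p^n-\Lambda w)+Q\Lambda z_{\phi^n}.
\]
We bound the first term by taking $z=z_\psi$, $\psi\in\cT$, in \eqref{eq:key2},
and use \eqref{eq:Dz} for both terms. The result is
\[
  h^{1/2}|\mu^{n+1}-Q\Lambda u|_\eta\lesssim M^{-1}D(w)+M^{-1/2}x_n.
\]
Next we take $z=R\zeta$ in \eqref{eq:key1}. With \eqref{eq:DR} and
\eqref{eq:phi2} this gives
$|\dual{\zeta,\phi^{n+1}}|\lesssim h^{1/2}|\zeta|_\eta D(w)$, that is,
\[
  \eta^{-1/2}|\phi^{n+1}|_{1/\eta}\lesssim M^{-1/2}D(w).
\]
Altogether, there is $C_*\ge1$ independent of $M$ with
\begin{equation}\label{eq:contract}
  x_{n+1}\le C_*M^{-1/2}(x_n+\varrho).
\end{equation}
Let $M\ge M_0=4C_*^2$. Since $x_0\lesssim h^{1/2}\norm f_{Y_4}$, we obtain
\begin{equation}\label{eq:xn}
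  x_n+\varrho\le2^{-n}x_0+2\varrho
  \lesssim(2^{-n}h^{1/2}+M^{3/2}h^2)\norm f_{Y_4}.
\end{equation}
The error to be estimated is $u-(u^n-R\mu^n)=e-z_{\phi^n}$. By \eqref{eq:Dz} and
\eqref{eq:Dw}, its $H^2$-norm is $\lesssim x_n+\varrho$. This proves the first
assertion.

\emph{Step 4: The $L^2$-estimate.} The derivation of \eqref{eq:contract} is
valid for every $f\in Y_4$ and every $(\mu^n,\phi^n)\in\cT\times\cT$. The
iteration is affine, and its linear part is the iteration for $f=0$. By
\eqref{eq:contract} this linear part has norm at most $\frac12$. Hence
\begin{equation}\label{eq:incr}
  \norm{(\mu^{n+1}-\mu^n,\phi^{n+1}-\phi^n)}\le2^{-n}(x_0+x_1)
  \lesssim2^{-n}h^{1/2}\norm f_{Y_4}.
\end{equation}

Let $\norm F_{L^2(\Omega)}=1$, let $z$ be the hard solution with data $(0,F)$,
and put $\zeta=Q\Lambda z$. Then $|\zeta|_\eta\lesssim\norm\zeta_{Z_4}\lesssim1$.
From $a(z,z_{\phi^n})=0$ we get $(F,z_{\phi^n})=-\dual{\zeta,\phi^n}$. By
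\eqref{eq:green}, \eqref{eq:phi2} and \eqref{eq:mu},
\begin{align*}
  (LR\zeta,e)&=a(R\zeta,e)+\dual{\zeta,Te}\\
  &=\dual{\zeta,\phi^{n+1}}-k_\zeta(u^n)
    +\sum_{i=1}^2\eps_i(\zeta_i,\mu_i^{n+1}-\mu_i^n).
\end{align*}
Since $Lz=F$, these identities combine to
\begin{align*}
  (F,e-z_{\phi^n})&=(L(z+R\zeta),e)+k_\zeta(u^n)\\
  &\quad-\dual{\zeta,\phi^{n+1}-\phi^n}
   -\sum_{i=1}^2\eps_i(\zeta_i,\mu_i^{n+1}-\mu_i^n).
\end{align*}
We have $T(z+R\zeta)=0$. So by \eqref{eq:key2}, \eqref{eq:DR} and
\eqref{eq:phi2}, the first two terms are $\lesssim M^{3/2}h^2D(w)$ in modulus. By
\eqref{eq:incr}, the last two are $\lesssim M^{1/2}2^{-n}h\norm f_{Y_4}$.
Inserting \eqref{eq:Dw} and \eqref{eq:xn} proves the second assertion. The final
assertion follows because $R\mu^n=0$ on $\Omega_B$, with interpolation for $j=1$.
\end{proof}

The matrix in \eqref{eq:solve} is insensitive to small cuts. The trace
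inequality and inverse estimates on whole cells give
$\norm v_{L^2(\Omega)}^2\lesssim a_\eps(v,v)\lesssim h^{-4}\norm v_{L^2(\Omega)}^2$
on $S_h$. In the $L^2$-normalized nodal basis the condition number is therefore
$O(h^{-4})$, as for a membrane without particles.

We have not computed $M_0$. For $f\in C^\infty$ it need not be known in order to
reach the optimal $H^2$-order, and a fixed number of steps suffices. Indeed,
choose $\eta=h^{1/4}$. Since $\Lambda u$ is smooth, $D(u+RQ\Lambda u)=O(h^2)$, so
\eqref{eq:Dw} and \eqref{eq:contract} hold with $\varrho=O(h^2)$. As
$M^{-1/2}=h^{3/8}$, we obtain $\norm{u-u^4}_{H^2(\Omega_B)}=O(h^2)$.

\section{Appendix}\label{sec:appendix}

In the coordinates $(\tau,t)$ we have
$\Delta=J^{-1}\partial_tJ\partial_t+J^{-1}\partial_\tau J^{-1}\partial_\tau$ with
$J=1+tK$. Suppose that $q$ is in $H^4$ on one side of $\Gamma$ and that
$q=\partial_tq=0$ on $\Gamma$. Then the traces from that side satisfy
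\begin{equation}\label{eq:normal}
  \Delta q=\partial_t^2q,\qquad
  \partial_\nu\Delta q=\partial_t^3q+K\partial_t^2q.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
Let $\Sigma_h=\{-3h<t<0\}\subset\Omega_B$. With traces taken from $\Omega_B$, put
\[
  A=\sum_{j=2}^{m-1}h^{j-3/2}\norm{\nabla^jw_0}_{L^2(\Gamma)}
  +h^{m-2}\norm{w_0}_{W_m}.
\]
Integration along normals gives
$\norm q_{L^2(\Sigma_h)}\lesssim h^{1/2}\norm q_{L^2(\Gamma)}
+h\norm{\nabla q}_{L^2(\Sigma_h)}$. We apply this to $q=\nabla^jw_0$ for
$j=m-1,\dots,0$ in turn. Since $w_0$ and $\nabla w_0$ vanish on $\Gamma$, we get
\[
  \norm{\nabla^jw_0}_{L^2(\Sigma_h)}\lesssim h^{2-j}A,\qquad 0\le j\le m.
\]
Choose a smooth function $\beta$ that vanishes within distance $2h$ of $B$,
equals one at distance at least $3h$, and satisfies
$|\nabla^j\beta|\lesssim h^{-j}$. Then $\beta w_0\in V\cap H^m(\Omega)$, and the
product rule gives
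\[
  \norm{(1-\beta)w_0}_{H^2(\Omega)}\lesssim A,\qquad
  \norm{\beta w_0}_{H^m(\Omega)}\lesssim h^{2-m}A.
\]
By \eqref{eq:interp}, $v_0=I_h(\beta w_0)$ satisfies
$\norm{w_0-v_0}_a\lesssim A$. If a cell meets $B$, then $\beta$ vanishes on it
and on all its neighbors, so $v_0$ vanishes on that cell. The trace theorem gives
$A\lesssim h^{1/2}\norm{w_0}_{W_m}$.

Let $m=4$. Among the $(\tau,t)$-derivatives of $w_0$ of order at most three, only
$\partial_t^2w_0$, $\partial_\tau\partial_t^2w_0$ and $\partial_t^3w_0$ can be
nonzero on $\Gamma$. Hence \eqref{eq:normal} implies
\[
  \norm{\nabla^2w_0}_{L^2(\Gamma)}\lesssim\norm{\Lambda_2w_0}_0,\qquad
  \norm{\nabla^3w_0}_{L^2(\Gamma)}
  \lesssim\norm{\Lambda_1w_0}_0+\norm{\Lambda_2w_0}_1.
\]
The second estimate now follows from
$\norm q_1\lesssim h^{-1}\norm q_0+h^{1/2}\norm q_{3/2}$ with $q=\Lambda_2w_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:best}]
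Fix $c_0>0$ and an arc of $\Gamma$ of length $l_0$ on which $[\Delta u]$ and both
components of the unit tangent have modulus at least $c_0$. Let $h\le l_0$ and
$0<\delta<1$. The part of the arc within distance $\delta h$ of a given grid line
has length at most $2\delta h/c_0$, and it is nonempty for $O(l_0/h)$ lines only.
We can therefore fix $\delta$, independently of $h$, such that half of the arc
has distance more than $\delta h$ from all grid lines. A cell contains a piece of
the arc of length at most $h/c_0$. So at least $c_0l_0/(2h)$ cells contain a disc
of radius $\delta h$ centered at some point $x$ of the arc.

In such a cell let $U^\pm$ be the discs of radius $\delta h/4$ centered at
$x\mp\frac12\delta h\nu$. They lie in $\Omega_B$ and $B$, respectively. Let
$\alpha^\pm$ be the corresponding one-sided values of $\Delta u$ at $x$. For
$v\in S_h$ the function $q=\Delta v$ is a polynomial of degree at most four on
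the cell. By scaling and equivalence of norms,
$\norm{q-\alpha^+}_{L^2(U^-)}\le C\norm{q-\alpha^+}_{L^2(U^+)}$ with an absolute
constant $C$. Thus
\[
  c_0|U^-|^{1/2}\le\norm{q-\alpha^-}_{L^2(U^-)}+C\norm{q-\alpha^+}_{L^2(U^+)}.
\]
By uniform continuity, $\norm{\Delta u-\alpha^\pm}_{L^2(U^\pm)}=o(h)$ uniformly
in $x$. For small $h$, each of these cells therefore contributes $\gtrsim h^2$ to
$\norm{\Delta(u-v)}_{L^2(\Omega)}^2$. Summation completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
The function $R\zeta$ is smooth in $B$, and it vanishes on $\Gamma$ together with
its gradient. So $R\zeta\in W_4$ and $TR\zeta=0$. Its traces from $B$ satisfy
$\kappa\partial_t^2R\zeta=\zeta_2$ and
$\kappa\partial_t^3R\zeta=-\zeta_1-K\zeta_2$. By \eqref{eq:normal} this means
$\kappa\Delta R\zeta=\zeta_2$ and $\kappa\partial_\nu\Delta R\zeta=-\zeta_1$.
Since $R\zeta=0$ on $\Omega_B$, we obtain $\Lambda R\zeta=-\zeta$.

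For $i+j\le4$ and $k\in\{2,3\}$, rescaling $t$ shows
\[
  \bigl\Vert\partial_\tau^i\partial_t^j\bigl(\chi(\omega_lt)\,t^k\Psi_l\bigr)
  \bigr\Vert_{L^2(\mathrm d\tau\,\mathrm dt)}
  \lesssim\omega_l^{i+j-k-1/2}\le\omega_l^{7/2-k}.
\]
For fixed $i$ the functions $\partial_\tau^i\Psi_l$ are mutually orthogonal, and
multiplication by $K$ is bounded on $H^4(\Sigma)$. Summing over $l$ gives
$\norm{R\zeta}_{W_4}\lesssim\norm{\zeta_1}_{1/2}+\norm{\zeta_2}_{3/2}$.
\end{proof}

\end{document}
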